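\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\def\sdepth{\operatorname{sdepth}}
\def\hdepth{\operatorname{hdepth}}
\def\Hilb{\operatorname{Hilb}}
\def\Bin{\operatorname{Bin}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\calB{{\mathcal B}}
\def\calE{{\mathcal E}}
\def\calH{{\mathcal H}}
\def\ceil#1{\left\lceil #1 \right\rceil}
\def\floor#1{\left\lfloor #1 \right\rfloor}
\def\Set#1{\left\{ #1\right\}}

\title[Stanley depth of equigenerated squarefree ideals]{Stanley depth of equigenerated squarefree monomial ideals and quasirandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

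\begin{document}

\begin{abstract}
Shen conjectured that a squarefree monomial ideal of $K[x_1,\dots,x_n]$ generated in degree $d$ has Stanley depth at least $d+\lfloor\frac{n-d}{d+1}\rfloor$. We show that this fails by a factor exponential in $d$: with high probability, the edge ideal of a random $d$-uniform hypergraph of small constant density has Stanley depth less than $(2^{-\lfloor d/2\rfloor/2}+\varepsilon)n$. We also give counterexamples of degree $4$, and prove that the Hilbert depth is always at least $\lfloor(1-2^{-1/d})n\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, and let $I$ be a nonzero monomial ideal of $S=K[x_1,\dots,x_n]$. A \emph{Stanley decomposition} writes $I$, as a $\ZZ^n$-graded vector space, in the form $\bigoplus_{i=1}^s u_iK[Z_i]$, with monomials $u_i$ and sets of variables $Z_i$. The \emph{Stanley depth} $\sdepth(I)$ is the largest value of $\min_i|Z_i|$ over all such decompositions. Its numerical counterpart is the \emph{Hilbert depth}
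\[
\hdepth(I)=\max\Set{t\in\ZZ: (1-z)^t\Hilb_I(z)\text{ has no negative coefficient}},
\]
where $\Hilb_I(z)$ is the standard graded Hilbert series; see \cite{BKU,Ul}. Since a Stanley decomposition gives $\Hilb_I(z)=\sum_i z^{\deg u_i}(1-z)^{-|Z_i|}$, we have $\sdepth(I)\le\hdepth(I)$.

These decompositions go back to Stanley \cite{St}, who conjectured that the Stanley depth of a multigraded module is never smaller than its depth. Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved this with a Stanley--Reisner ring. Our concern is a different question, namely how small the Stanley depth of a squarefree ideal can be. Fl{\o}ystad and Herzog \cite{FH} proved the general lower bound $\sqrt{2n}-O(1)$. When the degree of the generators is fixed, a much larger bound has been expected.

Write $[n]=\Set{1,\dots,n}$ and $x_F=\prod_{i\in F}x_i$. For a squarefree monomial ideal $I$, let $P_I=\Set{F\subseteq[n]:x_F\in I}$, ordered by inclusion. By the theorem of Herzog, Vladoiu and Zheng \cite{HVZ}, $\sdepth(I)\ge t$ holds exactly when $P_I$ is a disjoint union of intervals $[C,D]$ with $|D|\ge t$. This criterion has been applied in detail to the \emph{squarefree Veronese ideal} $I_{n,d}$, which is generated by all squarefree monomials of degree $d$. Keller, Shen, Streib and Young \cite{KSSY} showed that $\sdepth(I_{n,d})\le d+\lfloor\frac{n-d}{d+1}\rfloor$, with equality for $n<5d+4$. Equality for all $n$ was conjectured there and in \cite{Ci}, and further cases were proved in \cite{GLS}. Shen then proposed that the same number is a lower bound in general.

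\begin{conj}[{\cite[Conjecture 2.6]{Sh13}}]
\label{conj}
Every nonzero ideal $I\subseteq S$ generated by squarefree monomials of degree $d$ satisfies
\[
\sdepth(I)\ge d+\floor{\frac{n-d}{d+1}}.
\]
\end{conj}

The wording in \cite{Sh13} allows generators of degree at least $d$. In that generality the statement is already contradicted by $I_{n,2}$, with $d=1$ and $n$ large. The real question is the one stated above, and a counterexample to it refutes the wider statement too. The conjecture is true for $d=1$ by \cite{BHKTY}, and for $n\le 3d+1$ by \cite[Proposition 2.5]{Sh13}. For fixed $d$ and large $n$, we know of no earlier example whose Stanley depth was shown to lie below the conjectured bound, which is about $n/(d+1)$.

Section 2 deals with the Hilbert depth. We prove in Theorem \ref{hilbert} that it satisfies Conjecture \ref{conj} up to an absolute constant factor, and we obtain counterexamples of degree $4$ from a Tur\'an system. Section 3 collects the combinatorial tools for our main result, Theorem \ref{main}, which is proved in Section 4. It says that edge ideals of quasirandom $d$-uniform hypergraphs of small density have Stanley depth less than $(2^{-\lfloor d/2\rfloor/2}+\varepsilon)n$. Thus Conjecture \ref{conj} is false for every $d\ge18$, and it remains false if $n/(d+1)$ is replaced by $n/p(d)$ for any polynomial $p$ that is positive on the positive integers. The degrees $2$, $3$ and $5,\dots,17$ are not decided here.

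\section{Hilbert depth of squarefree monomial ideals}

Ge, Lin and Wang showed that the bound in Conjecture \ref{conj} is exactly the Hilbert depth of the squarefree Veronese ideal.

\begin{thm}[\cite{GLW}]
\label{glw}
For $1\le d\le n$, one has $\hdepth(I_{n,d})=d+\floor{\frac{n-d}{d+1}}$.
\end{thm}

Our first aim is a lower bound of the same order for arbitrary squarefree ideals generated in degrees at most $d$. It rests on an estimate for a signed count of independent sets.

\begin{lem}
\label{signed}
Let $V$ be a finite set and $\calE$ a family of subsets of $V$, each with at most $d$ elements. For $v\in V$, let $p_v\in\Set{0}\cup[1,2^{1/d}]$. Put
\[
Z=\sum_F\ \prod_{v\in F}p_v\prod_{v\in V\setminus F}(1-p_v),
\]
where $F$ runs over the subsets of $V$ that contain no member of $\calE$. Then $|Z|\le1$.
\end{lem}

\begin{proof}
If $\calE$ is empty, then $Z=1$, and if $\emptyset\in\calE$, then $Z=0$. This covers the case $V=\emptyset$, and we use induction on $|V|$. If some $p_v$ is zero, then $Z$ equals the corresponding sum for $V\setminus\Set{v}$ and the members of $\calE$ avoiding $v$. So assume that all $p_v\ge1$, and choose a member $\Set{v_1,\dots,v_s}$ of $\calE$, where $1\le s\le d$.

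Sort the sets $F$ by the least $j$ with $v_j\notin F$. This gives
\[
Z=\sum_{j=1}^s p_{v_1}\cdots p_{v_{j-1}}(1-p_{v_j})Z_j,
\]
where $Z_j$ is the sum for the set $V\setminus\Set{v_1,\dots,v_j}$ and the family
\[
\Set{E\setminus\Set{v_1,\dots,v_{j-1}}:E\in\calE,\ v_j\notin E}.
\]
By induction $|Z_j|\le1$, and therefore
\[
|Z|\le\sum_{j=1}^s p_{v_1}\cdots p_{v_{j-1}}(p_{v_j}-1)=p_{v_1}\cdots p_{v_s}-1\le1.\qedhere
\]
\end{proof}

\begin{thm}
\label{hilbert}
Let $d\ge1$, and let $I\subseteq S$ be a nonzero ideal generated by squarefree monomials of degree at most $d$. Then
\[
\hdepth(I)\ge\floor{(1-2^{-1/d})n}\ge\floor{\frac{n\ln2}{d+1}}.
\]
\end{thm}

\begin{proof}
The second inequality follows from $1-e^{-x}\ge x/(1+x)$ with $x=(\ln2)/d$. For the first, put $t=\floor{(1-2^{-1/d})n}$ and $c=t/n$. We may assume that $t>0$. The multigraded Hilbert series of $I$ is $\sum_{F\in P_I}\prod_{i\in F}z_i/(1-z_i)$. After multiplication by $\prod_{i=1}^n(1-z_i)^c$ it becomes
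\begin{equation}
\label{series}
\sum_{F\in P_I}\ \prod_{i\in F}z_i(1-z_i)^{c-1}\prod_{i\notin F}(1-z_i)^c.
\end{equation}
Setting every $z_i$ equal to $z$ turns \eqref{series} into $(1-z)^t\Hilb_I(z)$. Hence it is enough to show that \eqref{series} has no negative coefficient.

Write $(1-z)^{c-1}=\sum_{a\ge0}g_az^a$. Then $g_0=1$ and $g_a=g_{a-1}(a-c)/a>0$ for $a\ge1$. With $p(a)=a/(a-c)$, the coefficient of $z^a$ is $g_ap(a)$ in $z(1-z)^{c-1}$, and $g_a(1-p(a))$ in $(1-z)^c$. Moreover $p(0)=0$, and $1\le p(a)\le(1-c)^{-1}\le2^{1/d}$ for $a\ge1$. The coefficient of $z_1^{a_1}\cdots z_n^{a_n}$ in \eqref{series} is therefore
\[
g_{a_1}\cdots g_{a_n}\sum_{F\in P_I}\ \prod_{i\in F}p(a_i)\prod_{i\notin F}(1-p(a_i))=g_{a_1}\cdots g_{a_n}(1-Z).
\]
Here $Z$ is the sum in Lemma \ref{signed}, with $p_i=p(a_i)$ and with $\calE$ the family of supports of the minimal generators of $I$. That lemma gives $1-Z\ge0$.
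\end{proof}

The constant $\ln2$ cannot be raised to $1$. For a hypergraph $\calH$ on $[n]$, let $I(\calH)=(x_E:E\in\calH)$ be its \emph{edge ideal}. The hypergraph in the next proof is due to Giraud \cite{Gi}, and the test applied to it is the counting criterion described in \cite{KY}.

\begin{prop}
\label{quartic}
For all large $n$, there is a nonzero ideal $I\subseteq S$ generated by squarefree monomials of degree $4$ with $\sdepth(I)\le\hdepth(I)<0.198\,n$.
\end{prop}

\begin{proof}
Split $[n]$ into parts $X$ and $Y$ of sizes $\floor{n/2}$ and $\ceil{n/2}$, and take a $0$--$1$ matrix with rows indexed by $X$ and columns indexed by $Y$. Let $\calH$ consist of the $4$-subsets of $X$, the $4$-subsets of $Y$, and the sets of two rows and two columns whose four entries have even sum.

Every $5$-set contains an edge. This is clear if four of its elements lie in one part. Otherwise, by symmetry, it consists of three rows and two columns, and two of the rows have sums of equal parity on these columns. For a uniformly random matrix, the expected number of edges is
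\[
\binom{|X|}{4}+\binom{|Y|}{4}+\frac12\binom{|X|}{2}\binom{|Y|}{2}=\Bigl(\frac5{16}+o(1)\Bigr)\binom n4.
\]
Fix a matrix giving at most this many edges, and let $I=I(\calH)$.

If $f_j$ is the number of $j$-sets in $P_I$, then $(1-z)^t\Hilb_I(z)=\sum_{j\ge4}f_jz^j(1-z)^{t-j}$. Take $c=0.198$ and $t=\ceil{cn}$. As $f_5=\binom n5$ and $f_6=\binom n6$, the coefficient of $z^6$ is
\[
f_6-(t-5)f_5+\binom{t-4}{2}f_4\le\Bigl(1-6c+\frac{75}{16}c^2+o(1)\Bigr)\frac{n^6}{720}.
\]
Since $1-6c+\frac{75}{16}c^2<-0.004$, this is negative for large $n$. Division by $1-z$ preserves nonnegativity of the coefficients, so $\hdepth(I)<t$.
\end{proof}

\section{Quasirandom hypergraphs and cross sets}

By Theorem \ref{hilbert}, the standard graded Hilbert series cannot disprove Conjecture \ref{conj} by more than a constant factor. Here we prepare the tools for a different obstruction. Finite sets carry the uniform probability measure, with expectation $\EE$ and norm $\|f\|=(\EE f^2)^{1/2}$. A subset of a Cartesian product \emph{ignores} a coordinate if changing that coordinate never affects membership.

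\begin{df}
A \emph{cylinder intersection} in $[n]^d$ is a set $B_1\cap\dots\cap B_d$ in which $B_s$ ignores the $s$-th coordinate. For a $d$-uniform hypergraph $\calH$ on $[n]$, let $\widehat\calH\subseteq[n]^d$ be the set of tuples whose entries form an edge. We call $\calH$ \emph{$(q,\gamma)$-quasirandom} if
\[
\bigl|\Pr(\widehat\calH\cap B)-q\Pr(B)\bigr|\le\gamma
\]
for every cylinder intersection $B$.
\end{df}

This is the notion of small discrepancy used by Babai, Nisan and Szegedy \cite{BNS}. Let $\calH^d(n,q)$ be the random hypergraph in which each $d$-subset of $[n]$ is an edge independently with probability $q$. The following fact is standard.

\begin{lem}
\label{random}
For fixed $d$, $q$ and $\gamma>0$, the probability that $\calH^d(n,q)$ is $(q,\gamma)$-quasirandom tends to $1$ as $n\to\infty$.
\end{lem}

\begin{proof}
For fixed $B$, the number $|\widehat\calH\cap B|$ is a sum of $\binom nd$ independent random variables with values in $[0,d!]$. Its mean differs from $q|B|$ by at most $\binom d2n^{d-1}$, which is less than $\gamma n^d/2$ for large $n$. By Hoeffding's inequality \cite{Ho}, it differs from its mean by more than $\gamma n^d/2$ with probability at most $2\exp(-\gamma^2n^d/(2\cdot d!))$. There are at most $2^{dn^{d-1}}$ cylinder intersections, so a union bound finishes the proof.
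\end{proof}

\begin{df}
Let $V$ be a nonempty finite set, and denote the coordinates of $V^4$ by $(a,b,a',b')$. A \emph{cross set} is a subset of $V^4$ that ignores at least one of $a,b$ and at least one of $a',b'$.
\end{df}

The next lemma approximately separates two disjoint sets by means of a bounded number of cross sets. Its proof uses the energy increment method of weak regularity lemmas; compare Frieze and Kannan \cite{FK} and Tao \cite{Ta}.

\begin{lem}
\label{separate}
For every $\eta>0$ there is an integer $L=L(\eta)$, independent of $V$, with the following property. Suppose that $A_1,\dots,A_4\subseteq V^4$ have empty intersection and that $A_s$ ignores the $s$-th coordinate. Then some Boolean combination $T$ of at most $L$ cross sets satisfies
\[
\Pr\bigl((A_3\cap A_4)\setminus T\bigr)\le\eta\qquad\text{and}\qquad\Pr(A_1\cap A_2\cap T)\le\eta.
\]
\end{lem}

\begin{proof}
Let $f$ and $g$ be the indicator functions of $A_3\cap A_4$ and $A_1\cap A_2$, so that $fg=0$. Let $\calB$ be a Boolean algebra generated by $\ell$ cross sets, and let $f_\calB$ be the conditional expectation of $f$ with respect to $\calB$.

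If $\EE(f_\calB g)\le\eta^2$, take $T=\Set{f_\calB>\eta}\in\calB$. Then $\EE(f1_{T^c})=\EE(f_\calB1_{T^c})\le\eta$ and $\eta\,\EE(g1_T)\le\EE(f_\calB g)\le\eta^2$. These are the two required inequalities.

Suppose instead that $\EE(f_\calB g)>\eta^2$. The function $h=f-f_\calB$ satisfies $|h|\le1$ and $|\EE(hg)|>\eta^2$. Write $y=(a',b')$. Since $g$ is the product of an indicator function of $(b,y)$ and an indicator function of $(a,y)$, two applications of the Cauchy--Schwarz inequality give
\[
\eta^8<|\EE(hg)|^4\le\EE_{a,\tilde a,b,\tilde b,y}\,h(a,b,y)h(\tilde a,b,y)h(a,\tilde b,y)h(\tilde a,\tilde b,y).
\]
Hence we can fix $\tilde a$ and $\tilde b$ so that the function
\[
\varphi(a,b,y)=h(\tilde a,b,y)h(a,\tilde b,y)h(\tilde a,\tilde b,y)
\]
satisfies $\EE(h\varphi)>\eta^8$.

Now $h$ is measurable with respect to the algebra generated by $A_3$, $A_4$ and the $\ell$ generators of $\calB$. Each of these $\ell+2$ sets ignores $a'$ or $b'$. In the condition defining such a set, substitute $\tilde a$ for $a$, or $\tilde b$ for $b$, or both. Each of the three resulting subsets of $V^4$ is a cross set. Adjoining all of them to $\calB$ gives an algebra $\calB'$, generated by at most $4\ell+6$ cross sets, for which $\varphi$ is measurable. As $|\varphi|\le1$, we get
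\[
\eta^8<\EE(h\varphi)=\EE\bigl((f_{\calB'}-f_\calB)\varphi\bigr)\le\|f_{\calB'}-f_\calB\|.
\]
Therefore $\|f_{\calB'}\|^2=\|f_\calB\|^2+\|f_{\calB'}-f_\calB\|^2>\|f_\calB\|^2+\eta^{16}$.

Start with the trivial algebra and repeat this refinement. Since $\|f_\calB\|\le1$, the first case occurs after at most $\eta^{-16}$ rounds. The number of generators is then bounded in terms of $\eta$ alone.
\end{proof}

The exponential in our main theorem comes from the halving argument that Erd\H{o}s \cite{Er} used for Sch\"utte's problem on tournaments.

\begin{lem}
\label{tournament}
Let $r\ge k\ge1$. In every tournament on $[r]$ there is a $k$-set $e$ with at most $2^{-k}r$ common out-neighbours, that is, vertices $j\notin e$ such that $i\to j$ for all $i\in e$.
\end{lem}

\begin{proof}
Every nonempty set $U$ of vertices contains a vertex with at most $|U|/2$ out-neighbours in $U$. Starting from $U=[r]$, put such a vertex into $e$, and replace $U$ by the set of its out-neighbours in $U$. Do this $k$ times. If $U$ becomes empty earlier, complete $e$ arbitrarily.
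\end{proof}

\section{Stanley depth of quasirandom edge ideals}

We shall need all the relevant intervals to end at the same rank. This is provided by Shen's upper-discrete partitions.

\begin{prop}[{\cite[Proposition 3.3]{Sh09}}]
\label{upper}
If $I$ is a squarefree monomial ideal and $0\le t\le\sdepth(I)$, then $P_I$ has a partition into intervals $[C,D]$ such that $|D|\ge t$ for every interval, and $C=D$ whenever $|D|>t$.
\end{prop}

We will restrict such a partition to a random sample of vertices, grouped into $r$ pairs, and extract a tournament on the pairs. On the one hand, any $k$ pairs that span the only edge of the sample must beat a proportion of about $(t/n)^2$ of the remaining pairs. On the other hand, each arc of the tournament can be decided by boundedly many tests, none of which reads both vertices of either pair at its ends. So the arcs at $k$ given pairs reveal almost nothing about whether these pairs span an edge, and Lemma \ref{tournament} forces $(t/n)^2$ to be at most about $2^{-k}$.

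\begin{thm}
\label{main}
Let $d\ge2$, $k=\floor{d/2}$ and $2^{-k/2}<c<1$. There is $q_0>0$ such that, for every $q\in(0,q_0]$, there exist $\gamma\in(0,q)$ and $n_0$ for which
\[
\sdepth(I(\calH))<cn
\]
holds for every $(q,\gamma)$-quasirandom $d$-uniform hypergraph $\calH$ on $n\ge n_0$ vertices. In particular, for fixed $q\in(0,q_0]$, this inequality holds for $\calH=\calH^d(n,q)$ with probability tending to $1$.
\end{thm}

\begin{proof}
The last sentence follows from the rest by Lemma \ref{random}. We divide the argument into five steps.

\medskip
\noindent\textbf{Step 1: the constants and the sample.}
Since $c^2>2^{-k}$, the probability that a binomial variable $\Bin(r-k,c^2)$ is at most $2^{-k}r$ decays exponentially in $r$. Hence we can fix $r>k$ such that
\begin{equation}
\label{tail}
\Pr\bigl(\Bin(r-k,c^2)\le2^{-k}r\bigr)\le\frac\beta4,\qquad\text{where }\beta=\binom rk^{-1}.
\end{equation}
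Put $m=2r+d-2k$ and $q_0=\beta/(4m^d)$. Given $q\in(0,q_0]$, let
\[
\eta=\frac{\beta q}{4r^2},\qquad L=L(\eta),\qquad M=2^{2^{L+1}kr},\qquad\gamma=\frac{\beta q}{8(M+2m^d+1)},
\]
with $L(\eta)$ as in Lemma \ref{separate}. Choose $n_0$ so that $cn_0\ge m$ and $(1+2\cdot4^r)m^2/n_0<\beta q/8$.

Let $\calH$ be $(q,\gamma)$-quasirandom on $n\ge n_0$ vertices. It has an edge, because $\gamma<q$. Put $P=P_{I(\calH)}$, and assume for a contradiction that $\sdepth(I(\calH))\ge cn$. Fix a partition of $P$ as in Proposition \ref{upper}, with $t=\ceil{cn}$. For $F\in P$, let $D(F)$ be the top of the interval containing $F$. Since $m\le t$, we have
\begin{equation}
\label{tops}
|D(F)|=t\qquad\text{whenever }F\in P\text{ and }|F|\le m.
\end{equation}

Our probability space is $\Omega=[n]^m$. We write its points as $u=(u_0,u_1,\dots,u_r)$, where $u_i=(a_i,b_i)$ for $i\in[r]$, and $u_0$ is a single coordinate if $d$ is odd and is absent if $d$ is even. Let $F(u)$ be the set of entries of $u$. For $J\subseteq[r]$, let $F_J(u)$ be the set of entries of the tuple obtained by deleting the pairs $u_j$ with $j\in J$. We abbreviate $F_{\Set{j}}$ to $F_j$ and $F_{\Set{i,j}}$ to $F_{ij}$.

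For a set $\sigma$ of $d$ coordinates of $\Omega$, let $G_\sigma$ be the event that the entries in these coordinates form an edge of $\calH$. Suppose that $X\subseteq\Omega$ is an intersection of sets each of which ignores some coordinate in $\sigma$. Once the coordinates outside $\sigma$ are fixed, $X$ becomes a cylinder intersection. Averaging over these coordinates gives
\begin{equation}
\label{blind}
\bigl|\Pr(G_\sigma\cap X)-q\Pr(X)\bigr|\le\gamma.
\end{equation}
In particular, $\Pr(G_\sigma)\le q+\gamma$.

\medskip
\noindent\textbf{Step 2: a tournament on the pairs.}
For distinct $i,j\in[r]$, let
\[
A_{ij}=\Set{u: F_j(u)\in P,\ F_{ij}(u)\notin P,\ a_j\in D(F_j(u))\setminus F_j(u)}.
\]
Define $A'_{ij}$ in the same way with $b_j$ in place of $a_j$, and put $B_{ij}=A_{ij}\cap A'_{ij}$. Note that $A_{ij}$ ignores $b_j$ and that $A'_{ij}$ ignores $a_j$.

We claim that $B_{ij}\cap B_{ji}=\emptyset$. Suppose that $u$ belongs to both sets. Then $F_j(u)\subseteq F(u)\subseteq D(F_j(u))$, so $F_j(u)$ lies in the same interval as $F(u)$. The same is true of $F_i(u)$. Since $a_j,b_j\notin F_j(u)$, the pairs $u_i$ and $u_j$ have no common entry, and so $F_i(u)\cap F_j(u)=F_{ij}(u)$. An interval is closed under intersections. Hence $F_{ij}(u)\in P$, contrary to the definition of $A_{ij}$.

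Now let $i<j$. For each choice of the coordinates outside $u_i$ and $u_j$, apply Lemma \ref{separate} to the corresponding sections of $A'_{ji}$, $A_{ji}$, $A'_{ij}$, $A_{ij}$, in this order and with coordinates $(a_i,b_i,a_j,b_j)$. Let $T$ be the resulting set. Declare that $i\to j$ at $u$ if $(u_i,u_j)\in T$, and that $j\to i$ otherwise. This attaches a tournament on $[r]$ to every $u\in\Omega$. For all distinct $i,j$, in either order, the lemma gives
\begin{equation}
\label{error}
\Pr(u\in B_{ij}\text{ and }j\to i)\le\eta.
\end{equation}

We also need to know how an arc depends on one of its ends. Let $i\ne j$, and fix every coordinate except $a_i$ and $b_i$. Each cross set used for $i$ and $j$ then restricts to a subset of $[n]^2$ of the form $Y\times[n]$ or $[n]\times Y$. A Boolean combination of at most $L$ such sets is a union of $2^L$ rectangles, some possibly empty. Thus
\[
\Set{(a_i,b_i):i\to j}=\bigcup_{s=1}^{2^L}Y_s\times Y'_s,
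\]
where $Y_s$ and $Y'_s$ depend only on the fixed coordinates. Let those coordinates vary again. The event $a_i\in Y_s$ ignores $b_i$, and the event $b_i\in Y'_s$ ignores $a_i$. We have proved the following statement.
\begin{itemize}
\item[($*$)] The event $i\to j$ is a Boolean combination of $2^{L+1}$ subsets of $\Omega$, each of which ignores $a_i$ or $b_i$.
\end{itemize}

\medskip
\noindent\textbf{Step 3: an edge with few common out-neighbours.}
For a $k$-set $e\subseteq[r]$, let $E_e$ be the event that $e$ has at most $2^{-k}r$ common out-neighbours. By Lemma \ref{tournament}, these $\binom rk$ events cover $\Omega$. Fix $e$ with $\Pr(E_e)\ge\beta$. Let $\sigma$ consist of the $d$ coordinates of $u_0$ and of the pairs $u_i$ with $i\in e$. Write $E=E_e$ and $G=G_\sigma$.

The event $E$ is determined by the events $i\to j$ with $i\in e$ and $j\notin e$. By ($*$), it lies in a Boolean algebra generated by at most $2^{L+1}kr$ sets, each of which ignores a coordinate in $\sigma$. Consequently $E$ is a disjoint union of at most $M$ atoms of this algebra. Each atom is an intersection of generators and their complements, so \eqref{blind} applies to it. Summing over the atoms, we obtain
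\begin{equation}
\label{lower}
\Pr(G\cap E)\ge\beta q-M\gamma.
\end{equation}

\medskip
\noindent\textbf{Step 4: the removable pairs.}
Let $u\in G$ and $J\subseteq[r]\setminus e$. Then $F_J(u)\in P$. We call $J$ \emph{removable} if $F(u)\subseteq D(F_J(u))$, and we put
\[
R(u)=\Set{j\in[r]\setminus e:\Set{j}\text{ is removable}}.
\]
The event $G$ and the set $F_J(u)$ do not depend on the pairs indexed by $J$. Hence \eqref{tops} gives
\[
\Pr(J\text{ is removable}\mid G)=\theta^{|J|},\qquad\text{where }\theta=(t/n)^2\ge c^2.
\]

Let $[C,D]$ be the interval containing $F(u)$. The set $J$ is removable exactly when $F_J(u)$ lies in this interval, that is, when $C\subseteq F_J(u)$. If the entries of $u$ are distinct, this says that $C$ contains no $a_j$ or $b_j$ with $j\in J$. For such $u$, therefore, $J$ is removable if and only if $J\subseteq R(u)$. Conditionally on $G$, the entries of $u$ fail to be distinct with probability at most $m^2/n$. It follows that
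\[
\bigl|\Pr(J\subseteq R(u)\mid G)-\theta^{|J|}\bigr|\le m^2/n\qquad\text{for all }J\subseteq[r]\setminus e.
\]
By inclusion--exclusion, $\Pr(R(u)=J\mid G)$ differs from $\theta^{|J|}(1-\theta)^{r-k-|J|}$ by at most $2^rm^2/n$. Sum over the sets $J$ with $|J|\le2^{-k}r$. Since $\theta\ge c^2$, inequality \eqref{tail} yields
\begin{equation}
\label{many}
\Pr\bigl(|R(u)|\le2^{-k}r\mid G\bigr)\le\frac\beta4+\frac{4^rm^2}{n}.
\end{equation}

\medskip
\noindent\textbf{Step 5: the contradiction.}
Consider the following four events.
\begin{enumerate}
\item Two entries of $u$ coincide. This has probability at most $m^2/n$.
\item Both $G$ and $G_\tau$ occur, for some $d$-set of coordinates $\tau\ne\sigma$. The event $G_\tau$ ignores a coordinate in $\sigma$, so \eqref{blind} gives $\Pr(G\cap G_\tau)\le q(q+\gamma)+\gamma\le q^2+2\gamma$. The total probability is at most $m^d(q^2+2\gamma)\le\beta q/4+2m^d\gamma$.
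\item For some distinct $i,j$, we have $u\in B_{ij}$ and $j\to i$. By \eqref{error}, this has probability at most $r^2\eta=\beta q/4$.
\item $G$ occurs and $|R(u)|\le2^{-k}r$. By \eqref{many} and $\Pr(G)\le q+\gamma$, this has probability at most $\beta q/4+\gamma+2\cdot4^rm^2/n$.
\end{enumerate}

These events cover $G\cap E$. Indeed, suppose that $u\in G\cap E$ avoids the first three, and take $i\in e$ and $j\in R(u)$. The only edge inside $F(u)$ is the one given by $\sigma$. This edge is contained in $F_j(u)$ but not in $F_{ij}(u)$, so $F_j(u)\in P$ and $F_{ij}(u)\notin P$. The entries of $u$ are distinct and $\Set{j}$ is removable, so $a_j,b_j\in D(F_j(u))\setminus F_j(u)$. Hence $u\in B_{ij}$, and therefore $i\to j$. Thus every element of $R(u)$ is a common out-neighbour of $e$. As $u\in E$, the fourth event occurs.

Adding the four bounds and comparing with \eqref{lower}, we find that
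\[
\frac{\beta q}{4}\le(M+2m^d+1)\gamma+\frac{(1+2\cdot4^r)m^2}{n}.
\]
By the choices in Step 1, the first term on the right equals $\beta q/8$ and the second is less than $\beta q/8$. This contradiction proves the theorem.
\end{proof}

\begin{cor}
\label{final}
Let $d\ge2$ and $\varepsilon>0$. For all large $n$, there is a nonzero ideal $I\subseteq S$ generated by squarefree monomials of degree $d$ such that
\[
\sdepth(I)<\bigl(2^{-\floor{d/2}/2}+\varepsilon\bigr)n\qquad\text{and}\qquad\hdepth(I)\ge\floor{\frac{n\ln2}{d+1}}.
\]
Conjecture \ref{conj} fails for $d=4$ and for every $d\ge18$, in each case for all large $n$.
\end{cor}

\begin{proof}
The first assertion combines Theorems \ref{main} and \ref{hilbert}. The bound in Conjecture \ref{conj} is at least $n/(d+1)$, so for $d=4$ it is contradicted by Proposition \ref{quartic}. If $d\ge18$, then $k=\floor{d/2}\ge9$ and $2^k>(2k+2)^2\ge(d+1)^2$. Thus $2^{-k/2}+\varepsilon<1/(d+1)$ for small $\varepsilon$.
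\end{proof}

We do not know whether the exponent in Corollary \ref{final} is optimal. Our proof uses only samples that contain a single edge, and samples with several edges may impose stronger restrictions. We end with two questions that it leaves open.

\begin{ques}
Does Conjecture \ref{conj} hold for any $d\ge2$? Is there, for every $d$, a constant $c_d>0$ such that $\sdepth(I)\ge c_dn$ for all nonzero ideals $I\subseteq S$ generated by squarefree monomials of degree $d$?
\end{ques}

\end{document}
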